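# Competitive Equilibrium May Require Unbounded Changes of Incomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A competitive equilibrium (CE) divides goods efficiently and fairly among agents whose entitlements are expressed by incomes. With indivisible goods it may not exist, and a common remedy is to perturb the incomes. An arbitrarily small perturbation is known to be insufficient. This paper asks how large a change is needed.

The main result is that no constant factor suffices, even for four agents with additive preferences. There are markets with $m$ goods that have no CE however each income is changed within a factor of $K=\Omega(m^{1/22})$, even if up to $K$ goods are also discarded. Any factor above $m$ always suffices, so the worst case is polynomial in $m$.

On the positive side, a factor of $2$ suffices for two additive agents, and a factor of $4n-2$ suffices for $n$ additive agents with equal entitlements. For general monotone preferences the worst case lies between $m-4$ and $m$.

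**Keywords:** Competitive equilibrium · Fair division · Indivisible goods · Unequal entitlements · Generic budgets

## 1 Introduction

In a Fisher market, each agent has an income of artificial money and preferences over bundles of goods. A competitive equilibrium (CE) consists of prices and an allocation of all the goods, such that each agent holds a best bundle among those she can afford.

The concept has two uses. It describes a market at rest, and it is a rule for fair division: when incomes represent entitlements, a CE allocation is weakly Pareto-efficient and satisfies strong generalizations of envy-freeness and of the maximin-share guarantee (Babaioff, Nisan and Talgam-Cohen 2021; Segal-Halevi 2020).

With indivisible goods a CE may not exist. The simplest example has one good and two equal incomes, and it disappears once either income is moved slightly. Following Budish (2011), Babaioff et al. (2019, 2021) asked whether moving the incomes is a general cure. They proved several existence results, and gave a five-good example in which a CE fails on an open set of incomes. Segal-Halevi (2020) found further such examples, including one with four goods and four additive agents.

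These examples rule out infinitesimal changes, but not moderate ones. In a market with five goods, for instance, any factor above $5$ restores a CE (Proposition 1). For fair division a moderate change would be almost as useful as a tiny one. If a constant factor always sufficed, then every instance would have an efficient allocation with all the fairness guarantees of a CE, for entitlements that are correct up to that constant. This leads to the following question:

> *By what factor must the incomes be changed so that a CE exists?*

The smallest such factor is called here the *distortion* of the market.

### 1.1 Contributions

The main contribution is that the distortion is unbounded already for four agents with additive preferences (Theorem 2). For every $K$, there is a market with polynomially many goods in which a CE does not exist for *any* income-vector within a factor $K$ of the given one. Discarding up to $K$ goods does not help.

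Non-existence therefore occurs on arbitrarily large multiplicative regions of the income-space. The proof uses only the orders of magnitude of the incomes. It builds a market in which one agent has increasing returns to money at every income she might be given, although her valuation is additive.

The other results locate the limits of this phenomenon. The table shows the worst-case distortion with $m$ goods; the star marks the main result.

| Preferences | Agents | Incomes | Distortion |
|---|---|---|---|
| Monotone | any | any | at most $m$ (Sec. 3) |
| Monotone | $2$ | equal | at least $m-4$ (Sec. 3) |
| Additive | $2$ | any | at most $2$ (Sec. 4) |
| Additive | $3$ | any | open whether bounded |
| Additive | $4+$ | any | **$\Omega(m^{1/22})$\*** (Sec. 5) |
| Additive | $n$ | equal | at most $4n-2$ (Sec. 6) |

Thus, for a fixed number of additive agents, equal and unequal entitlements behave very differently. In the first case the distortion is bounded regardless of the number of goods. In the second it can grow polynomially.

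### 1.2 Paper layout

Section 2 gives the definitions. Section 3 treats general monotone preferences. Sections 4 and 5 treat two additive agents and four or more additive agents, and Section 6 treats equal incomes. Related work is discussed in Section 7 and open problems in Section 8.

## 2 Preliminaries

There are $n$ agents and a set $\mathcal M$ of $m$ indivisible goods. Agent $i$ has an income $t_i>0$. In specific markets the agents are called Alice, Bob, Carl and Dana, and their incomes in a CE are denoted $a,b,c,d$. A small bundle is written as a string, so $xy$ means $\{x,y\}$.

### 2.1 Preferences

Each agent has a complete and transitive preference relation $\succeq_i$ over bundles. It is *monotone* if every bundle is weakly preferred to its subsets. It is *additive* if there are values $v_i(g)\ge 0$ such that bundles are ranked by $v_i(S)=\sum_{g\in S}v_i(g)$. A *profile* lists the preferences of all agents.

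### 2.2 Allocations

An *allocation* $\mathbf X=(X_1,\dots,X_n)$ is a partition of $\mathcal M$. A *price-vector* $\mathbf p$ assigns a non-negative price to each good, and $p(S)$ is the total price of $S$.

**Definition 1.** The pair $(\mathbf p,\mathbf X)$ is a *CE* for the income-vector $\mathbf t$ if, for every agent $i$:

1. $p(X_i)\le t_i$;
2. every bundle $S\succ_i X_i$ has $p(S)>t_i$.

Allowing zero prices only strengthens the negative results. All prices in the positive results are strictly positive.

The following consequence of the definition is used repeatedly.

**Lemma 1.** *In a CE, suppose that agent $i$ would strictly gain by giving up $S\subseteq X_i$ and taking a set $T$ disjoint from $X_i$. Then $p(T)>p(S)$.*

*Proof.* The new bundle costs more than $t_i\geq p(X_i)$. ∎

A *refinement* of a preference relation is a relation that keeps all its strict comparisons. The next lemma is essentially Lemma 1 of Segal-Halevi (2020).

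**Lemma 2.** *A CE for a refinement of a profile is a CE for the profile itself. Every additive profile has an additive refinement with positive integer values and no ties between bundles.*

*Proof.* Condition 2 for the refinement implies Condition 2 for the original. For the second claim, move the values slightly to positive rationals with no ties between bundles, and clear the denominators. ∎

So existence results may assume positive integer values, and non-existence results extend to strict preferences with positive values.

### 2.3 Changing the incomes

**Definition 2.** A *$K$-adjustment* of $\mathbf t$ is a vector $\mathbf t'$ with $t_i\le t'_i\le Kt_i$ for all $i$. The *distortion* of a profile at $\mathbf t$ is the infimum of the numbers $K\ge1$ for which some $K$-adjustment of $\mathbf t$ has a CE.

Scaling all incomes and prices together has no effect, so nothing is lost by allowing only increases. If a profile has a CE for almost all incomes, then its distortion is $1$ at every $\mathbf t$.

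## 3 Warm-up: Monotone Preferences

A CE can always be obtained by making one agent a dictator.

**Proposition 1.** *For every monotone profile and every income-vector, the distortion is at most $m$.*

*Proof.* Let $t_1$ be the largest income and let $K>m$. Raise this income to $Kt_1$, give all goods to agent 1, and price each at $Kt_1/m$. She can afford everything, and nobody else can afford anything. ∎

For general monotone preferences this is almost optimal. The proof uses the standard trading obstruction to representing a family of sets by weights (see Taylor and Zwicker 1992).

**Theorem 1.** *For every $m\ge5$ there is a monotone profile with two agents such that, in every CE, one income is more than $m-4$ times the other.*

*Proof.* Fix four goods $w,x,y,z$. Call a bundle *high* if it contains $wy$ or $xz$, and *low* otherwise. Bob prefers every high bundle to every low bundle. His seven worst and seven best bundles are

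$$\emptyset\prec w\prec x\prec y\prec z\prec wx\prec yz,$$
$$\mathcal M\succ \mathcal M\setminus w\succ \mathcal M\setminus x\succ \mathcal M\setminus y\succ \mathcal M\setminus z\succ \mathcal M\setminus wy\succ \mathcal M\setminus xz .$$

The remaining low bundles are ordered by size, as are the remaining high bundles, with ties broken arbitrarily. This order is monotone. Alice prefers $S$ to $T$ iff $\mathcal M\setminus S\prec\mathcal M\setminus T$ for Bob, so her order is monotone too.

Consider a CE in which Bob holds $B$. If $S\succ B$, then Bob's optimality gives $p(S)>p(B)$. If $S\prec B$, then Alice's optimality gives $p(\mathcal M\setminus S)>p(\mathcal M\setminus B)$, so $p(S)<p(B)$.

Suppose $B$ is low but is not among the seven worst. Then
$$p(wx)+p(yz)<2p(B)<p(wy)+p(xz),$$
which is impossible, since the two sides are equal. Suppose $B$ is high but is not among the seven best. The bundles $\mathcal M\setminus wx$ and $\mathcal M\setminus yz$ are low, so
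$$p(\mathcal M\setminus wx)+p(\mathcal M\setminus yz)<2p(B)<p(\mathcal M\setminus wy)+p(\mathcal M\setminus xz),$$
which is impossible for the same reason.

If $B$ is among the seven worst, then Alice holds all $m-4$ goods outside $wxyz$, and Bob prefers each of them to $B$. Each costs more than $b$, so $a>(m-4)b$. If $B$ is among the seven best, then Bob holds all these goods, and Alice prefers each of them to her bundle. So $b>(m-4)a$. ∎

For this profile, the incomes that admit a CE occupy at most a $2/(m-3)$ fraction of the segment $a+b=1$. The profile relies on complementarities between goods. The rest of the paper considers additive preferences.

## 4 Two Additive Agents

**Proposition 2.** *For two additive agents with incomes $t_A\ge t_B$, the distortion is at most $1+t_B/t_A\le2$.*

*Proof.* Assume positive values (Lemma 2). Set the prices proportional to Alice's values, with total $t_A+t_B$. Bob takes a best bundle $B$ that he can afford with $t_B$. Alice takes the rest, and her income is set to $p(\mathcal M\setminus B)$, which lies in $[t_A,t_A+t_B]$. Any bundle that she values more also costs more. ∎

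In this proof Alice acts as a shop: she posts prices and keeps whatever is not sold. The next section shows that a shop with two customers may have no equilibrium at all.

## 5 Four or More Additive Agents

**Theorem 2.** *Let $n\ge4$, $K\ge2$ and $m\ge 2(10K)^{22}$ be integers. There are an additive profile with $n$ agents and $m$ goods, and an income-vector $\mathbf t$, such that no $K$-adjustment of $\mathbf t$ has a CE. This remains true after any set of at most $K$ goods is discarded.*

Together with Proposition 1, this gives:

**Corollary 1.** *For every $n\ge4$, the worst-case distortion with $n$ additive agents and $m$ goods lies between $\Omega(m^{1/22})$ and $m$.*

### 5.1 The idea

There are three kinds of goods: *coins*, *rungs* and *crumbs*.

Alice and Bob are very rich and have the same valuation. They compete for a large number of coins, which forces the price of a rung of level $y$ to be about $y$ coins.

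Carl is much poorer, and values a rung of level $y$ at $y^2$. Rungs are available at every level that he could afford, so his value for money is strictly convex.

Dana is poorer still and wants only crumbs. Carl wants crumbs too, and the whole pile is worth much more to him than Dana can pay. So Dana gets a few crumbs and Carl gets almost all the others, at nearly the same price per crumb.

This contradicts Carl's convexity. If he does not want to step down a little and buy Dana's crumbs, then he does want to sell all of his own and step up.

### 5.2 The market

Define
$$Q=10K^2,\qquad D=1000\,Q^2,\qquad Y=100\,Q^2D,$$
$$L=QY=(10K)^{10},\qquad N=100K^2L^2=(10K)^{22}.$$

The goods and their values are:

| Good | Copies | Alice, Bob | Carl | Dana |
|---|---|---|---|---|
| Coin | $N$ | $1$ | $0$ | $0$ |
| Rung of level $y$, for each integer $y\in[Y/2,L]$ | $2K$ | $y$ | $y^2$ | $0$ |
| Crumb | $Y/4$ | $0$ | $Y$ | $1$ |

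These are fewer than $2N$ goods. Add goods worthless to these four agents until there are $m$. The incomes are
$$t_A=t_B=N,\qquad t_C=5KY,\qquad t_D=5KD .$$
The other $n-4$ agents have arbitrary additive preferences, and incomes that sum to at most $1/(2K)$. The total income is at most $3N$.

### 5.3 Proof of Theorem 2

Suppose that at most $K$ goods are discarded, and that the remaining market has a CE for some $K$-adjustment of $\mathbf t$. Let $a,b,c,d$ be the adjusted incomes of Alice, Bob, Carl and Dana.

**1. Alice and Bob each hold many coins.**
All remaining goods together cost at most $3KN$, and at least $3N/4$ coins remain. So the average price of a coin is at most $4K$. Since $a\le KN$, there are at least $\lfloor a/(4K)\rfloor$ coins, and Alice can afford that many of the cheapest ones.

All the rungs together are worth at most $2KL^2$ to her. Hence the number of coins she holds is at least
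$$\frac{a}{4K}-1-2KL^2\ \ge\ \frac{a}{5K},$$
where the inequality uses $a/(20K)\ge N/(20K)=5KL^2$.

In particular, Alice holds more than $L+1$ coins, and their average price is at most $5K$. The same is true for Bob.

**2. The prices of rungs are almost determined.**
Let $\lambda_A$ and $\lambda_B$ be the average prices of Alice's coins and of Bob's coins. By symmetry, assume $\lambda_A\le\lambda_B$, and write $\lambda=\lambda_B$.

Bob would gain by trading his $L$ most expensive coins for Alice's $L+1$ cheapest. By Lemma 1, $L\lambda<(L+1)\lambda_A$. So $\lambda>0$, and both averages lie in $\big(\tfrac{L}{L+1}\lambda,\ \lambda\big]$. Lemma 1 now gives three facts.

- **(a)** *Every rung of level $y$ costs more than $(y-2)\lambda$.* At least one of Alice and Bob does not hold it. That agent would gain by trading his or her $y-1$ most expensive coins for it, and these cost at least $(y-1)\tfrac{L}{L+1}\lambda>(y-2)\lambda$.
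- **(b)** *A rung of level $y$ held by Alice or Bob costs less than $(y+1)\lambda$.* Its holder would gain by trading it for the $y+1$ cheapest coins of the other.
- **(c)** *The goods that Alice holds but values at zero cost less than $\lambda$ in total, and likewise for Bob.* The holder would gain by trading all of them for the cheapest coin of the other.

Bob cannot afford his own bundle together with Alice's cheapest coin. By (b) and (c),
$$N\le b<N\lambda+4KL^2\lambda+\lambda+\lambda\le 2N\lambda .$$
With Step 1, this gives $1/2<\lambda\le5K$.

Divide all prices and incomes by $\lambda$. From now on $\lambda=1$, and
$$Y\le c\le QY=L,\qquad D\le d\le QD. \tag{1}$$
The incomes of the other $n-4$ agents now sum to at most $1$.

**3. Carl holds exactly one rung.**
By (a), every rung costs more than $Y/2-2>QD$. So only Alice, Bob and Carl can hold rungs. At least two rungs of each level remain in the market.

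Suppose that Carl holds two or more rungs. Let $y$ be the highest level he holds, and let $z\le y$ be the level of another of his rungs. By (a), these two cost more than $y+z-4$. So $y+z-4<c\le L$, and the level $y+z-5$ exists.

This level is above $y$, so its rungs are held by Alice or Bob. By (b), they cost less than $y+z-4$. But
$$(y+z-5)^2-y^2-z^2=2yz-10(y+z)+25>0,$$
so Carl would gain by trading his two rungs for one of these. This contradicts Lemma 1.

Hence Carl holds at most one rung, and it follows that:

> $(*)$ For every level $z\in[Y/2,L]$, some rung of level $z$ is held by Alice or Bob, and costs less than $z+1$.

In particular, Carl can afford a rung of level $Y-1$. All the crumbs together are worth at most $Y^2/4$ to him, and $(Y-1)^2-Y^2/4\ge(0.8Y)^2$. So he does hold a rung, and its level $y$ satisfies $0.8Y\le y\le QY$.

Define
$$\pi=\frac{Y}{2y},\qquad\text{so that}\qquad \frac1{2Q}\le\pi\le1 . \tag{2}$$
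Informally, $\pi$ is the price at which a crumb is as attractive to Carl as a small change in the level of his rung.

**4. Carl holds most of the crumbs.**
Let $S$ be the set of crumbs held by agents other than Carl. Dana's crumbs cost at most $d$. Alice's crumbs and Bob's crumbs each cost less than $1$ in total, by (c). Those of the remaining agents cost at most $1$. So $p(S)\le d+3$.

Let $j=\lceil d\rceil+6$. By (1), $y-j\ge Y/2$. By $(*)$, a rung of level $y-j$ together with all of $S$ costs less than
$$(y-j+1)+(d+3)\le y-2 .$$
By (a), this is less than the price of Carl's rung. So trading his rung for these goods is not a gain, which means that
$$|S|\cdot Y\le y^2-(y-j)^2\le 2yj .$$
Dividing by $2y$ gives
$$|S|\cdot\pi\le j\le d+7. \tag{3}$$

By (1), (2) and (3), $|S|\le 2Q(QD+7)\le3Q^2D=0.03Y$. So the number $k$ of Carl's crumbs satisfies
$$k\ge Y/4-K-0.03Y\ge Y/5 .$$
In particular, $k\ge|S|+1$.

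Put $s=k\pi$. Then Carl values his crumbs at $kY=2ys$, and
$$s\ge \frac{Y}{10Q}=10QD\ge d . \tag{4}$$

**5. Carl's crumbs are expensive.**
Dana holds at most $|S|$ crumbs, so she cannot afford the $|S|+1$ cheapest crumbs of Carl. By (2) and (3), the average price of Carl's crumbs is therefore more than
$$\frac{d}{|S|+1}\ \ge\ \frac{\pi d}{d+8}\ \ge\ \pi\Big(1-\frac8d\Big).$$
Their total price $P$ thus satisfies $P\ge s-8s/d$.

**6. Carl gains by selling all his crumbs.**
Let $h=\lfloor P\rfloor-3$. Since $s\ge d\ge24$,
$$h\ \ge\ s-\frac{8s}{d}-4\ \ge\ s-\frac{12s}{d}\ \ge\ \frac s2 . \tag{5}$$

By (a), Carl's rung and crumbs together cost more than $y-2+P\ge y+h+1$. So $y+h<c\le L$. By $(*)$, some rung of level $y+h$ costs less than his rung and crumbs together. Trading them for that rung is therefore not a gain:
$$(y+h)^2\le y^2+2ys,\qquad\text{that is,}\qquad h^2\le 2y(s-h).$$

By (5), the left-hand side of the last inequality is at least $s^2/4$, and the right-hand side is at most $24ys/d$. Hence
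$$s\ \le\ \frac{96y}{d}\ \le\ \frac{96\,QY}{D}\ =\ 0.096\,\frac YQ .$$
This contradicts (4). ∎

**Remark 1.** By Lemma 2, the theorem also holds with strictly positive values and no ties. All values in the table are integers, so the theorem survives any perturbation that changes the value of every bundle by less than $1/2$.

**Remark 2.** The example does not depend on a few dominant goods. For each of the four agents, the value of any single good is a fraction of her total value that tends to $0$ as $K$ grows.

**Remark 3.** The proof needs two rich agents. Fact (b) holds because each of them can exchange a rung for coins held by the other. A single rich agent could keep the rungs at inflated prices, and so hide them from Carl.

## 6 Equal Incomes

The incomes in Theorem 2 are very unequal. This section shows that, for a fixed number of agents, this is necessary.

The starting point is the market-based approach of Barman, Krishnamurthy and Vaish (2018), in the following exact form.

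**Lemma 3** (Garg and Murhekar 2022, Section 3: the output of Algorithm 1). *Suppose that all valuations are additive, with positive integer values. Then there are an allocation $\mathbf X$, positive prices $\mathbf p$ and positive numbers $\beta_1,\dots,\beta_n$ such that:*

1. *$v_i(g)\le\beta_i\,p(g)$ for every agent $i$ and good $g$, with equality when $g\in X_i$;*
2. *every non-empty bundle $X_j$ contains a good $g$ with $p(X_j\setminus g)\le\min_i p(X_i)$.*

This is a CE for the incomes $p(X_i)$. The ratio between these incomes can be arbitrarily large, because a single good can be very expensive. The proof below lowers the high prices, keeping just enough of the gaps between them.

**Theorem 3.** *Every additive profile with $n$ agents has a CE in which the largest income is at most $4n-2$ times the smallest.*

*Proof.* If $m<n$, apply the construction of Proposition 1 to equal incomes, with $K=n$. Otherwise, assume positive integer values (Lemma 2) and take $\mathbf X$ and $\mathbf p$ from Lemma 3.

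No bundle is empty. Indeed, if one were, then by item 2 every bundle would have at most one good, so $m<n$. Scale the prices so that $\min_i p(X_i)=1$. Then every bundle costs at most $1$ once its most expensive good is removed.

Let $T=2n-1$, and call a good *expensive* if its price exceeds $T$. Each bundle has at most one expensive good, and the cheapest bundle has none. So the number $s$ of expensive goods is at most $n-1$. List their prices as $P_1\le\dots\le P_s$, and put $P_0=T$.

Define new prices $\mathbf p'$ for the expensive goods by
$$P'_0=T,\qquad P'_r=P'_{r-1}+\min\{2,\ P_r-P_{r-1}\},$$
and leave all other prices unchanged. Every expensive good still costs more than $T$. The *discount* $e_r=P_r-P'_r$ is non-decreasing in $r$, with $e_0=0$.

Give each agent $i$ the income $t'_i=p'(X_i)$. Then
$$1\le t'_i\le T+2(n-1)+1=2T=4n-2 .$$

Fix an agent $i$. Let $r$ be the index of her expensive good, or $0$ if she has none. Then $t'_i\le P'_r+1$ and $p(X_i)=t'_i+e_r$.

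Let $S$ be a bundle with $p'(S)\le t'_i$. It contains at most one expensive good, since two would cost more than $2T$. Moreover, the discount on that good is at most $e_r$. To see this, note that $e_q>e_r$ means that some gap between the indices $r$ and $q$ was shortened to $2$, so $P'_q\ge P'_r+2>t'_i$.

Therefore $p(S)\le t'_i+e_r=p(X_i)$. By item 1 of Lemma 3,
$$v_i(S)\le\beta_i\,p(S)\le\beta_i\,p(X_i)=v_i(X_i).$$
So $(\mathbf p',\mathbf X)$ is a CE for $\mathbf t'$. ∎

**Corollary 2.** *For every additive profile and every income-vector $\mathbf t$, the distortion is at most $(4n-2)\cdot\max_i t_i/\min_i t_i$.*

*Proof.* Scale the CE of Theorem 3 so that its smallest income equals $\max_i t_i$. ∎

## 7 Related Work

### 7.1 CE with generic incomes

Babaioff et al. (2021) prove that two additive agents have a CE when their incomes are almost but not exactly equal, and when their valuations are identical and their incomes are generic. Their proofs use prices that are linear combinations of the agents' valuations. Proposition 2 is a simple application of that idea.

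Babaioff et al. (2019) and Segal-Halevi (2020) determine the numbers of agents and goods for which all monotone profiles have a CE for almost all incomes. Their negative results exhibit open sets of incomes without a CE. Theorem 1 is a quantitative strengthening of the two-agent example of Babaioff et al. The closest predecessor of Theorem 2 is Segal-Halevi's example with four additive agents and four goods, whose distortion is at most $4$ by Proposition 1.

### 7.2 Larger changes of incomes

Barman and Krishnamurthy (2019) round a CE of the divisible market to an integral CE, changing each income by at most the largest price of a good. This bound is additive, and the largest price can far exceed the income of a poor agent. Theorem 2 shows that it cannot be replaced by a constant multiplicative bound. This holds even if one may use any CE of the indivisible market, and not only a rounded fractional one.

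### 7.3 Other relaxations

Budish (2011) combines almost-equal incomes with approximate market clearing, in which goods may be left unsold or over-allocated. Theorem 2 covers leaving up to $K$ goods unsold. It makes no claim about over-allocation.

Deng, Papadimitriou and Safra (2003) study equilibria in which bundles are only approximately optimal. Ghiasi and Seddighin (2021) show that, with identical valuations and generic incomes, the market can clear while each agent gets half the value of her best affordable bundle. The present paper keeps exact optimality throughout.

In markets with divisible money, Baldwin et al. (2020) show that existence is governed by substitutability of compensated demand. A similar effect drives Theorem 2: Carl's increasing returns to money make the crumbs complements for him, although his valuation is additive.

## 8 Future Work

### 8.1 Three additive agents

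The distortion is bounded for two additive agents and unbounded for four. The case of three agents remains open. Remark 3 explains why the construction does not apply to it.

### 8.2 Equal entitlements

Theorem 3 removes the dependence on the number of goods, but not on the number of agents. It is open whether every additive profile has a CE in which the ratio between incomes is bounded by an absolute constant.

### 8.3 The exponent, and chores

The exponent $1/22$ was not optimized. It would be interesting to know whether additive preferences can force a distortion linear in $m$, as monotone preferences do. All the questions of this paper can also be asked for chores.
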